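\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\dSC}{\mathbf{SC}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\dHoch}{\mathbf{Hoch}}
\newcommand{\Act}{\mathrm{Act}}
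\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{The universal property of the Swiss cheese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
De Leger associated to each coloured operad $\cP$ an operad $\SC(\cP)$, identified it with Voronov's Swiss cheese operad in the case of little disks, and conjectured that the Hochschild object of any $\cP$-algebra $A$ is the universal object acting on $A$ through $\SC(\cP)$. We prove this conjecture for all coloured operads, both in its original categorical form and in a derived form, valid in every presentably symmetric monoidal $\infty$-category. We then identify the derived construction with the Boardman-Vogt tensor product $\cP\otimes\mathcal{SC}_0$ for every reduced coloured operad which satisfies excision. This covers little cubes in a corner of any codimension. Conversely, a one-coloured operad for which this identification holds has, over every field, the homology of a little disks operad.
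\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Voronov's Swiss cheese operad $\mathcal{SC}_n$ \cite{voronov} describes how an $E_{n+1}$-algebra can act on an $E_n$-algebra $A$. Kontsevich \cite{kontsevich} conjectured that there is a terminal such action, carried by the Hochschild object of $A$. This was proved by Dolgushev, Tamarkin and Tsygan \cite{dtt} for $n=1$ and by Thomas \cite{thomas} for all $n$; see also \cite{bataninshoikhet,hkv}. Lurie \cite[Section 5.3.1]{lurie} constructed universal actions, called \emph{centres}, for algebras over coherent $\infty$-operads, and Farr \cite{farr} did so for a class of Koszul dg operads.

De Leger \cite{deleger} proposed a version of the problem for an arbitrary coloured categorical operad $\cP$. Combining the plus construction \cite{baezdolan} with condensation \cite{bataninberger}, he defined an operad $\SC(\cP)$ and, for each $\cP$-algebra $A$, an object $\Hoch(A)$ which acts on $A$ through $\SC(\cP)$. His main theorem \cite[Theorem 3.9]{deleger} identifies $\SC(\cP)$ with $\mathcal{SC}_n$ when $\cP$ is the complete graph model of $E_n$. It provides the action predicted by Kontsevich, but not its universality, which is stated for all $\cP$ as \cite[Conjecture 2.16]{deleger}. We supply the universal property, and we compute the construction beyond little disks.

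Theorem \ref{theoremcategorical} proves De Leger's conjecture, with no hypothesis on $\cP$ or $A$. Since the categorical construction is made of strict coends and strict functor categories, that statement does not account for actions up to coherent homotopy. We therefore also consider the operad $\dSC(\cP)$ given by the derived versions of the same formulas. Theorem \ref{theoremderived} says that, for every $\cP$ and every $\cP$-algebra $A$ in a presentably symmetric monoidal $\infty$-category, the derived Hochschild object is terminal in the $\infty$-category of $\dSC(\cP)$-actions on $A$. Both proofs rest on a principle which Thomas \cite[Section 4]{thomas} used for little disks: a universal action exists when the mixed operations are freely generated by those with at most one full disk.

Our main computation is Theorem \ref{theoremmain}. It gives an equivalence
\[
	\dSC(\cP)\simeq\cP\otimes\mathcal{SC}_0
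\]
for every reduced coloured operad $\cP$ which satisfies an excision property. For one colour, this property is Lurie's coherence. For several colours, we do not ask the unary operations to be invertible, so the Swiss cheese operads themselves are examples. With the additivity theorem of Carmona and \v{S}vraka \cite{carmonasvraka}, we obtain $\dSC(E_{n,l})\simeq E_{n,l+1}$, where $E_{n,l}$ is the operad of little cubes in $\mathbb{R}^n\times\mathbb{R}_{\geq0}^l$. The case $l=0$ is the derived form of De Leger's theorem. The proof uses neither his theorem nor complete graphs. Its main step is a subdivision argument on trees.

Theorem \ref{theoremconverse} shows that, for one colour, there is little room for improvement. If $\dSC(\cP)\simeq\cP\otimes\mathcal{SC}_0$, then $\cP$ is reduced and its homology over any field is isomorphic, as an operad, to that of some $E_n$. If moreover the spaces of $\cP$ are simply connected, then $\cP$ satisfies excision. We do not decide whether excision is necessary without this last assumption. As a by-product, every reduced coherent one-coloured operad has the homology of a little disks operad.

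Section \ref{sectionpreliminaries} contains the background on Swiss cheese actions, De Leger's construction and infinitesimal bimodules. The two forms of the universal property are established in Section \ref{sectionuniversal}. Section \ref{sectionexcisive} computes $\dSC(\cP)$, and Section \ref{sectionconverse} treats the converse.

\section{Preliminaries}\label{sectionpreliminaries}

\subsection{Swiss cheese actions}

Operads are symmetric and may have nullary operations. For a set $C$, a \emph{bouquet} is a list $b=(c_1,\ldots,c_m;c)$ of elements of $C$. We call $c$ its \emph{output}.

\begin{definition}
An operad $\cQ$ with set of colours $D\sqcup C$ is of \emph{Swiss cheese type} if no operation with output in $D$ has an input in $C$. We write $\cQ_\ff$ and $\cQ_\hh$ for the full suboperads on $D$ and $C$. For $\bd=(d_1,\ldots,d_k)\in D^k$ and $b$ as above, we put
\[
	\cQ(\bd\mid b):=\cQ(d_1,\ldots,d_k,c_1,\ldots,c_m;c).
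\]
An \emph{action} of a $\cQ_\ff$-algebra $B$ on a $\cQ_\hh$-algebra $A$ is a $\cQ$-algebra structure on $(B,A)$ which restricts to the given ones. The category $\Act_\cQ(A)$ of actions on $A$ is the fibre of $\Alg_\cQ\to\Alg_{\cQ_\hh}$ over $A$.
\end{definition}

Suppose that $\cQ$ is a categorical operad and that algebras are taken in $\mathrm{Cat}$. As in \cite{voronov}, each $\cQ(-\mid b)$ is a right $\cQ_\ff$-module. For a $\cQ_\ff$-algebra $B$, the relative composition products
\[
	\Env_\cQ(B)(b):=\cQ(-\mid b)\circ_{\cQ_\ff}B
\]
form a $C$-coloured operad under $\cQ_\hh$. Unwinding the definitions gives a natural bijection
\begin{equation}\label{equationenvelope}
	\{\text{actions of $B$ on $A$}\}\cong\Hom_{\cQ_\hh/}(\Env_\cQ(B),\End_A).
\end{equation}
The functor $\Env_\cQ$ preserves reflexive coequalisers. Indeed, these commute with finite products in $\mathrm{Cat}$, and they are computed on underlying collections for both algebras and operads.

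\subsection{De Leger's construction}

Let $\cP$ be a $C$-coloured categorical operad. We need the following from \cite[Section 2]{deleger}. The colours of the plus construction $\cP^+$ are the operations of $\cP$. Any $C$-indexed collection $A$ of categories gives a $\cP^+$-algebra, again written $\End_A$, whose value at $p\in\cP(b)$ is $\End_A(b)$. An algebra over $\cP^+_*$ is a $\cP^+$-algebra $\cO$ with an internal algebra $(a_p\in\cO_p)_p$. An algebra over the Swiss cheese type operad $\cP^+_{sc}$ consists of a $\cP^+_*$-algebra $\cO$, a collection $A$ and a morphism of $\cP^+$-algebras $\rho:\cO\to\End_A$.

The $\hh$-part of $\cP^+_{sc}$ is $\cP$, and it acts on $A$ by the image of the internal algebra under $\rho$. Thus $\rho$ extends a given $\cP$-algebra structure on $A$ exactly when it preserves the internal algebras. In other words,
\begin{equation}\label{equationtautological}
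	\{\text{$\cP^+_{sc}$-actions of $\cO$ on $A$}\}\cong\Hom_{\cP^+_*}(\cO,\End_A).
\end{equation}

Let $\Delta\cP$ be the underlying enriched category of $\cP^+_*$, and $\Delta\cP_d$ its full subcategory of operations with output $d$. Fix a weight $\delta:\Delta\cP\to\mathrm{Cat}$, and let $\delta_d$ be the left Kan extension to $\Delta\cP$ of its restriction to $\Delta\cP_d$. The operad $\SC(\cP)$ is the condensation of $\cP^+_{sc}$. It is of Swiss cheese type with colours $C\sqcup C$, and
\begin{equation}\label{equationcondensation}
	\SC(\cP)(\bd\mid b)=\int^{p_1,\ldots,p_k}\cP^+_{sc}(p_1,\ldots,p_k\mid b)\times\delta_{d_1}(p_1)\times\cdots\times\delta_{d_k}(p_k).
\end{equation}
Here the $\hh$-colours are left uncondensed, that is, they carry representable weights, so that $A$ itself is the object acted on in \cite[Lemma 2.15]{deleger}. The Hochschild object is
\[
	\Hoch(A)_d:=\underline{\Hom}_{\Delta\cP}(\delta_d,\End_A).
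\]
It is an $\SC(\cP)_\ff$-algebra and it acts on $A$. The class of $(q,t_1,\ldots,t_k)$ in \eqref{equationcondensation} sends $(h_1,\ldots,h_k)$ to $q(h_1(t_1),\ldots,h_k(t_k))\in\End_A(b)$.

\subsection{Conventions on $\infty$-operads}\label{subsectionconventions}

We write $\Spc$ for the $\infty$-category of spaces and $\otimes$ for the Boardman-Vogt tensor product of $\infty$-operads, so that $\Alg_{\cP\otimes\cQ}(\cV)\simeq\Alg_\cP(\Alg_\cQ(\cV))$. The operad $\mathcal{SC}_0$ governs an associative algebra together with a pointed left module. The following standard facts will be used freely.
\begin{itemize}
	\item Simplicial operads with set of colours $C$ present the $\infty$-operads equipped with an essentially surjective map from $C$ \cite{cisinskimoerdijk,chh,chuhaugseng}. These are closed under colimits among all $\infty$-operads under $C$.
	\item If $\cO$ is $\Sigma$-free, its simplicial algebras present $\Alg_\cO(\Spc)$ \cite{pavlovscholbach}. Since localisation is compatible with the Grothendieck construction \cite{hinich}, pairs of an operad and an algebra over it present the corresponding $\infty$-category of pairs.
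	\item If $\cV$ is presentably symmetric monoidal, then $\Alg_\cO(\cV)$ is presentable and monadic over $\cV^C$. Sifted colimits are computed in $\cV^C$, and free algebras are given by the usual sum of homotopy orbits \cite[Sections 3.1.3 and 3.2.3]{lurie}.
\end{itemize}
Except in Subsection \ref{subsectioncategorical}, $\cP$ is from now on a fibrant and cofibrant $C$-coloured simplicial operad. In particular it is $\Sigma$-free. Any topological or categorical operad is first replaced by such a model.

\subsection{Infinitesimal bimodules}\label{subsectionbimodules}

Let $\mathcal{G}$ be the simplicial operad whose algebras are the $C$-coloured operads under $\cP$. Its colours are bouquets. An element of $\mathcal{G}(b_1,\ldots,b_k;b)$ is a tree whose leaves and root are given by $b$, with $k$ white vertices of shapes $b_1,\ldots,b_k$, and with black vertices decorated by operations of $\cP$, identities included. Black and white vertices alternate, and the root and the leaves are attached to black vertices.

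Let $\Gamma$ be the underlying simplicial category of $\mathcal{G}$. Functors from $\Gamma$ to simplicial sets are infinitesimal $\cP$-bimodules, which we simply call \emph{bimodules}. For bimodules $M_1,\ldots,M_k$, put
\[
	\xi(M_1,\ldots,M_k)(b):=\int^{b_1,\ldots,b_k}\mathcal{G}(b_1,\ldots,b_k;b)\times M_1(b_1)\times\cdots\times M_k(b_k).
\]
This is $\cP$ for $k=0$ and $M_1$ for $k=1$. The free operad under $\cP$ on a bimodule $M$ is
\begin{equation}\label{equationfreeoperad}
	F(M)=\coprod_{k\geq0}\xi(M,\ldots,M)/\Sigma_k.
\end{equation}
If $M$ is a cell complex for the projective model structure, then it is a coproduct of representables in each simplicial degree. The action of $\Sigma_k$ in \eqref{equationfreeoperad} is then free, because the inputs of white vertices are ordered and $\cP$ is $\Sigma$-free.

\begin{definition}
Let $\Gamma_d\subset\Gamma$ be the full subcategory of bouquets with output $d$. Let $\Delta\cP_d$ be the $\infty$-category of elements of the functor $\cP|_{\Gamma_d}$. Choose a cellular cofibrant replacement $N_d\to\cP|_{\Gamma_d}$, and let $M_d$ be the left Kan extension of $N_d$ to $\Gamma$. We put
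\[
	\xi_\bd:=\xi(M_{d_1},\ldots,M_{d_k}).
\]
\end{definition}

The $\infty$-category $\Delta\cP_d$ is a full subcategory of the twisted arrow $\infty$-category of $\cP$ \cite{hoang,burkin}. The bimodules $M_d$ and $\xi_\bd$ map to $\cP$. For any bimodule $X$ over $\cP$, we write $X_p$ for the homotopy fibre over an operation $p$. By straightening, the derived space of maps $M_d\to X$ over $\cP$ is $\lim_{p\in\Delta\cP_d}X_p$. So $M_d$ plays the role of $\delta_d$ for a cofibrant contractible weight $\delta$.

\section{Universal property of the Hochschild object}\label{sectionuniversal}

\subsection{The categorical case}\label{subsectioncategorical}

\begin{theorem}\label{theoremcategorical}
Let $\cP$ be any coloured categorical operad, $\delta$ any weight and $A$ any $\cP$-algebra. Then $\Hoch(A)$ is terminal in $\Act_{\SC(\cP)}(A)$ and in every localisation of this category. In particular, it is terminal in the homotopy category of Swiss cheese actions on $A$, as predicted by \cite[Conjecture 2.16]{deleger}.
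\end{theorem}

\begin{proof}
Let $Z$ be the free algebra functor of $\SC(\cP)_\ff$, and let $\Phi(B)$ be the set of actions of $B$ on $A$. Pulling back the action of $\Hoch(A)$ gives a natural map
\begin{equation}\label{equationpullback}
	\Hom_{\SC(\cP)_\ff}(B,\Hoch(A))\to\Phi(B).
\end{equation}
We have to show that it is a bijection.

Suppose first that $B=Z(X)$ for a $C$-indexed collection $X$. Let $\cO$ be the free $\cP^+_*$-algebra on the $\Delta\cP$-diagram $Y:=\coprod_d\delta_d\times X_d$. By \eqref{equationcondensation},
\begin{align*}
	\Env_{\SC(\cP)}(Z(X))(b)&\cong\coprod_k\Big(\coprod_{\bd\in C^k}\SC(\cP)(\bd\mid b)\times X_{d_1}\times\cdots\times X_{d_k}\Big)/\Sigma_k\\
	&\cong\cP^+_{sc}(-\mid b)\circ_{\Delta\cP}Y\cong\Env_{\cP^+_{sc}}(\cO)(b).
\end{align*}
This is an isomorphism of operads under $\cP$, since on both sides composition is induced by composition at the $\hh$-inputs of $\cP^+_{sc}$. Using \eqref{equationenvelope} and \eqref{equationtautological}, we obtain
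\[
	\Phi(Z(X))\cong\Hom_{\cP^+_*}(\cO,\End_A)\cong\Hom_{\Delta\cP}(Y,\End_A)\cong\Hom(X,\Hoch(A)).
\]
In the action corresponding to $g:X\to\Hoch(A)$, the class of $(q,t_1,\ldots,t_k)$ sends generators $x_1,\ldots,x_k$ to $q(g(x_1)(t_1),\ldots,g(x_k)(t_k))$. Hence this bijection is \eqref{equationpullback}.

A general $B$ is the reflexive coequaliser of $ZZ(B)\rightrightarrows Z(B)$. Both sides of \eqref{equationpullback} turn it into an equaliser, the right side by \eqref{equationenvelope}. So \eqref{equationpullback} is always a bijection, and $\Hoch(A)$ is terminal.

Finally, an object $H$ is terminal if and only if there is a natural transformation from the identity functor to the constant functor $H$ whose component at $H$ is the identity. Such a transformation descends to any localisation.
\end{proof}

\subsection{Derived Swiss cheese construction}

A \emph{pair} $(\cO,A)$ consists of a $C$-coloured simplicial operad $\cO$, morphisms $\cP\to\cO\to\cP$ whose composite is the identity, and a simplicial $\cO$-algebra $A$. Pairs are the simplicial counterpart of $\cP^+_{sc}$-algebras. They form a slice of a category of algebras over a simplicial operad, hence a model category \cite{bergermoerdijk}. Let $\Pair$ be the associated $\infty$-category. We have functors $\Pair\to\Spc$ given by
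\[
	\Tot_d(\cO,A):=\lim_{p\in\Delta\cP_d}\cO_p,\qquad\ev_c(\cO,A):=A_c.
\]
Consider the pair $(\cP\times\NN,\NN)$, in which composition and action add up the integers. All these functors take the value $\NN$ on it. Indeed, $\Delta\cP_d$ is connected, since $\id_d$ maps to each of its objects.

\begin{definition}
The $\infty$-operad $\dSC(\cP)$ is the following suboperad of the cartesian monoidal $\infty$-category $\mathrm{Fun}(\Pair,\Spc)$. Its $\ff$-colours are the functors $\Tot_d$ and its $\hh$-colours are the functors $\ev_c$. Its operations are the natural transformations which are \emph{multilinear}, meaning that their value on $(\cP\times\NN,\NN)$ is the sum of all the variables.
\end{definition}

This definition depends only on the weak homotopy type of the $C$-coloured operad $\cP$. To see that it is a derived condensation, we use an auxiliary operad.

For a family $M'=(M'_d)_{d\in C}$ of bimodules, let $\cR(M')$ be the following Swiss cheese type operad with colours $C\sqcup C$. Its $\ff$-part contains only identities,
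\[
	\cR(M')(\bd\mid b):=\xi(M'_{d_1},\ldots,M'_{d_k})(b),
\]
and composition is grafting. Let $\mathcal{W}$ be an operad with the same colours under $\cR(\emptyset)$. By evaluating decorated trees in $\mathcal{W}$, we see that morphisms $\cR(M')\to\mathcal{W}$ under $\cR(\emptyset)$ correspond to families of bimodule maps $M'_d\to\mathcal{W}(d\mid-)$. So $\cR(-)$ is a left Quillen functor to operads under $\cR(\emptyset)$. We write $\cR$ for its value on the family $(M_d)$.

\begin{proposition}\label{propositionformulas}
The $\infty$-operad $\dSC(\cP)$ is of Swiss cheese type, and
\[
	\dSC(\cP)(\bd\mid b)\simeq\xi_\bd(b),\qquad\dSC(\cP)_\ff(\bd;d)\simeq\lim_{p\in\Delta\cP_d}(\xi_\bd)_p.
\]
The first equivalence is induced by a morphism of $\infty$-operads $\cR\to\dSC(\cP)$. In particular, $\dSC(\cP)_\hh\simeq\cP$.
\end{proposition}

\begin{proof}
A simplicial $\cR$-algebra is a collection $X$ together with an algebra $A$ over $F(\coprod_dX_d\times M_d)$. Sending it to the pair formed by this operad and $A$ is a left Quillen functor. Its right adjoint is
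\[
	(\cO,A)\mapsto\big((\underline{\Hom}_{/\cP}(M_d,\cO))_d,A\big).
\]
The derived right adjoint makes the functors $\Tot_d$ and $\ev_c$ into an $\cR$-algebra in $\mathrm{Fun}(\Pair,\Spc)$. The adjunction also shows that $\prod_{i=1}^k\Tot_{d_i}\times\prod_{j=1}^m\ev_{c_j}$ is corepresented by the pair
\begin{equation}\label{equationcorepresenting}
	\big(F(M_{d_1}\sqcup\cdots\sqcup M_{d_k}),\ \text{the free algebra on generators of colours $c_1,\ldots,c_m$}\big).
\end{equation}
By the Yoneda lemma, natural transformations from this product to $\ev_c$ or $\Tot_d$ are computed by evaluating $\ev_c$ or $\Tot_d$ on \eqref{equationcorepresenting}. Either space is a disjoint union indexed by the number of occurrences of each $M_{d_i}$ and of each generator. For $\Tot_d$ this uses that $\Delta\cP_d$ is connected, and no generator occurs. On $(\cP\times\NN,\NN)$, a summand acts as the linear form with these numbers as coefficients. The multilinear summand is therefore the one where they all equal $1$. This gives the formulas, and shows that the operations of $\cR$ are sent to the multilinear summands as claimed.
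\end{proof}

\begin{definition}
Let $A$ be a $\cP$-algebra in a presentably symmetric monoidal $\infty$-category $\cV$. The internal homs $\End_A(b):=[A_{c_1}\otimes\cdots\otimes A_{c_m},A_c]$ form a functor $\Gamma\to\cV$. Writing $b(p)$ for the bouquet of an operation $p$, we put
\[
	\dHoch(A)_d:=\lim_{p\in\Delta\cP_d}\End_A(b(p)).
\]
\end{definition}

\subsection{Spaces of actions}

In this subsection all algebras are taken in $\cV$.

\begin{lemma}\label{lemmarightfibration}
Let $\cQ$ be an $\infty$-operad of Swiss cheese type and $A$ a $\cQ_\hh$-algebra. Then $\Act_\cQ(A)\to\Alg_{\cQ_\ff}$ is a right fibration. The corresponding presheaf $\Phi_\cQ$ sends sifted colimits to limits.
\end{lemma}

\begin{proof}
The restriction $\pi:\Alg_\cQ\to\Alg_{\cQ_\ff}$ preserves limits and sifted colimits. Since $\cQ$ is of Swiss cheese type,
\[
	\pi\,\Free_\cQ(X,Y)\simeq\Free_{\cQ_\ff}(X).
\]
Every algebra is a geometric realisation of free ones. It follows that $\pi$ preserves all colimits and that its left adjoint is fully faithful. Hence $\pi$ has a fully faithful right adjoint. Mapping free algebras into it shows that it has the form $B\mapsto(B,*)$, with terminal $\hh$-components.

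Therefore $\pi$ is a cartesian fibration: the cartesian lift of $B'\to B$ at $(B,A')$ is $(B,A')\times_{(B,*)}(B',*)$. So the cartesian morphisms are exactly those which are equivalences on the $\hh$-colours. This proves the first claim.

The $\infty$-category $\Act_\cQ(A)$ has sifted colimits, and the projection preserves them and is conservative. So a lift of a sifted diagram of $\cQ_\ff$-algebras extends, uniquely up to contractible choice, to a lift of its colimit cone. This is the second claim.
\end{proof}

\begin{lemma}\label{lemmafreeactions}
Let $\cQ=\dSC(\cP)$. There is an equivalence $\Phi_\cQ(\Free_{\cQ_\ff}(X))\simeq\Phi_\cR(X)$, natural in $X\in\cV^C$.
\end{lemma}

\begin{proof}
Put $B=\Free_{\cQ_\ff}(X)$. Restricting along $\cR\to\cQ$ and pulling back along the unit $X\to B$ gives a functor
\[
	\Alg_\cQ\times_{\Alg_{\cQ_\ff}}\{B\}\to\Alg_\cR\times_{\cV^C}\{X\}
\]
over $\Alg_\cP$, natural in $X$. On both sides, the functor to $\cV^C$ given by the $\hh$-components is conservative and preserves sifted colimits. It has a left adjoint, namely $Y\mapsto\Free_\cQ(X,Y)$ and $Y\mapsto\Free_\cR(X,Y)$ respectively. So both sides are monadic. The $\hh$-components of these free algebras involve only operations with output an $\hh$-colour, and they agree by Proposition \ref{propositionformulas}. The map of monads is thus an equivalence, and so is our functor. We conclude by taking fibres over $A$.
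\end{proof}

\begin{lemma}\label{lemmarepresentable}
The presheaf $\Phi_\cR$ on $\cV^C$ is represented by $\dHoch(A)$.
\end{lemma}

\begin{proof}
For a cofibrant family $M'$, the space $\Phi_{\cR(M')}(X)$ is the space of extensions to $\cR(M')$ of the morphism of $\infty$-operads $\cR(\emptyset)\to\cV$ given by $(X,A)$. As $\cR(-)$ is left Quillen, $M'\mapsto\Phi_{\cR(M')}$ sends homotopy colimits to limits of presheaves.

Suppose that $M'_d=\Gamma(b,-)$ for one colour $d$ and that the other members are empty. Then $\cR(M')$ is obtained from $\cR(\emptyset)$ by freely adding one operation, and
\[
	\Phi_{\cR(M')}(X)\simeq\Map(X_d\otimes A_{c_1}\otimes\cdots\otimes A_{c_m},A_c)\simeq\Map(X_d,\End_A(b)).
\]
The bimodule $M_d$ is the homotopy colimit of the representables $\Gamma(b(p),-)$ over $p\in(\Delta\cP_d)^{op}$. Hence $\Phi_\cR(X)\simeq\prod_d\Map(X_d,\dHoch(A)_d)$.
\end{proof}

\subsection{The derived case}

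\begin{theorem}\label{theoremderived}
Let $\cP$ be any coloured operad in spaces and $A$ a $\cP$-algebra in a presentably symmetric monoidal $\infty$-category $\cV$. Then $\Act_{\dSC(\cP)}(A)$ has a terminal object, whose underlying collection is $\dHoch(A)$. Thus, for every $\dSC(\cP)_\ff$-algebra $B$, the space of actions of $B$ on $A$ is naturally equivalent to the space of algebra maps $B\to\dHoch(A)$.
\end{theorem}

\begin{proof}
Put $\Phi=\Phi_{\dSC(\cP)}$. By Lemmas \ref{lemmafreeactions} and \ref{lemmarepresentable},
\begin{equation}\label{equationonfree}
	\Phi(\Free(X))\simeq\Map_{\cV^C}(X,\dHoch(A)).
\end{equation}
So $\Phi$ sends finite coproducts of free algebras to products. By Lemma \ref{lemmarightfibration}, it sends sifted colimits to limits. Resolving by free algebras, we deduce that it sends all finite coproducts to products, and hence all colimits to limits. Such a presheaf on a presentable $\infty$-category is representable, which means that the associated right fibration has a terminal object. Its underlying collection is determined by \eqref{equationonfree}.
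\end{proof}

\begin{remark}
Strict functor categories need not preserve Thomason equivalences, and we do not assert that the nerve of $\SC(\cP)$ is always a model for $\dSC(\cP)$. Theorems \ref{theoremcategorical} and \ref{theoremderived} are independent. The rest of the paper is about $\dSC(\cP)$.
\end{remark}

\section{Swiss cheese construction of an excisive operad}\label{sectionexcisive}

\subsection{Excisive operads}

\begin{definition}
The operad $\cP$ is \emph{reduced} if $\cP(;c)$ and $\cP(c;c)$ are contractible for all $c\in C$. In this case we choose $o_c\in\cP(;c)$. Let $b+e$ be the bouquet $b$ with an extra input of colour $e$. For $p\in\cP(b)$, let $\Ext_e(p)$ be the homotopy fibre over $p$ of the map $\cP(b+e)\to\cP(b)$ given by composing with $o_e$. A reduced operad is \emph{excisive} if, for all $e$ and all $p,q$ which are composable along a colour $a$, the square
\begin{equation}\label{equationexcision}
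	\vcenter{\xymatrix{
		\Ext_e(\id_a)\ar[r]^-{-\circ q}\ar[d]_{p\circ_i-}&\Ext_e(q)\ar[d]^{p\circ_i-}\\
		\Ext_e(p)\ar[r]_-{-\circ_iq}&\Ext_e(p\circ_iq)
	}}
\end{equation}
is a homotopy pushout.
\end{definition}

For one colour, this is the coherence condition of \cite[Definition 3.3.1.9]{lurie}, which also appears in To\"en's operads of configuration type \cite{toen}; see \cite[Section 2.1]{mannrobalo}. We allow non-invertible unary operations between distinct colours.

\begin{example}\label{examplecubes}
Let $E_{n,l}$ be the operad of little cubes in $(-1,1)^n\times[0,1)^l$ \cite[Section 2]{carmonasvraka}. It has one colour for each stratum of this corner. We have $E_{n,0}=E_n$, and $E_{n,1}$ is the cubical model of $\mathcal{SC}_n$. This operad is reduced.

Replace each little cube by its centre, the image of the origin. This identifies $\Ext_e(p)$ with the stratum $e$ of the big cube, minus the centres of the little cubes of colour $e$. We may assume that the cubes of $q$ lie in a smaller concentric closed cube. Then $\Ext_e(p\circ_iq)$ is covered by two open sets: the part inside the $i$-th cube of $p$, and the part outside the image of the smaller cube. Up to homotopy, \eqref{equationexcision} is the Mayer-Vietoris square of this cover. So $E_{n,l}$ is excisive.
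\end{example}

\subsection{A tree model for the coend}

\begin{definition}
Let $\bd\in C^k$ and $\bn=(n_1,\ldots,n_k)\in\NN^k$, and let $b$ be a bouquet. A \emph{chain tree} is a non-planar $C$-coloured rooted tree with at least one vertex, whose leaves and root are given by $b$, and whose inner edges are labelled bijectively by the pairs $(i,t)$ with $1\leq i\leq k$ and $0\leq t\leq n_i$. We require that $(i,t)$ has colour $d_i$, and that $(i,t+1)$ is an input of the vertex with output $(i,t)$. The edges $(i,0),\ldots,(i,n_i)$ form the \emph{$i$-th chain}.

Let $X_\bn(b)$ be the simplicial set of chain trees with each vertex decorated by an operation of $\cP$. These form a $k$-simplicial bimodule $X$. In the $i$-th direction, the $t$-th face contracts the edge $(i,t)$, and the $t$-th degeneracy subdivides it by a vertex decorated with an identity. Composing all the decorations gives a map $X\to\cP$.
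\end{definition}

\begin{lemma}\label{lemmatreemodel}
The bimodules $\xi_\bd$ and $|X|$ are weakly equivalent over $\cP$.
\end{lemma}

\begin{proof}
Regard a right $\cP$-module $N$ as having output $d$. The bimodule which it freely generates is
\[
	I_dN(S;c)=\coprod_{S=S_0\sqcup S_1}\cP(d,S_0;c)\times N(S_1),
\]
where $S$ is the coloured set of inputs. We claim that $\xi(I_{d_1}N^1,\ldots,I_{d_k}N^k)(b)$ is the simplicial set of trees with a root vertex decorated by $\cP$ and exactly $k$ other vertices, decorated by $N^1,\ldots,N^k$. There is a natural map from the latter to the former, and both preserve weighted colimits in each $N^i$. So we may assume that each $N^i$ is free on a generator of shape $b_i$. The coend is then $\mathcal{G}(b_1,\ldots,b_k;b)$, and the claim follows by grouping each white vertex with the black vertices directly above it. In particular, this coend preserves weak equivalences in each $N^i$.

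For a functor $N$ on $\Gamma_d$, take its bar resolution with respect to the forgetful functor to right modules, and extend it to $\Gamma$ by left Kan extension. We obtain a simplicial bimodule $B_\bullet N$. The bimodule $B_nN$ is $I_d$ applied to the right module of linear trees with $n$ vertices decorated by $\cP$ and a top vertex decorated by $N$, joined by edges of colour $d$. By the claim,
\[
	X_\bn=\xi\big(B_{n_1}(\cP|_{\Gamma_{d_1}}),\ldots,B_{n_k}(\cP|_{\Gamma_{d_k}})\big),
\]
and the right-hand map in
\[
	\xi_\bd\longleftarrow|\xi(B_\bullet N_{d_1},\ldots,B_\bullet N_{d_k})|\longrightarrow|X|
\]
is a weak equivalence. In each internal simplicial degree, $N_d$ is a coproduct of representables, so it is freely generated by a right module. In that degree, $B_\bullet N_d\to M_d$ therefore has an extra degeneracy. Since $\xi$ is computed degreewise, the left-hand map is a weak equivalence too.
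\end{proof}

\subsection{Forgetting a leaf}

In this subsection, limits and colimits are taken in $\Spc$. Let $J:=\Delta_{\mathrm{inj}}^k\times\Delta$. We define $\lambda:J\to\Delta^k$ by
\[
	\lambda(\bn,j):=([n_1]\times[j],\ldots,[n_k]\times[j]),
\]
with the lexicographic orders. This is a functor because the maps in the variable $\bn$ are injective. The first projections give a natural transformation $\lambda(\bn,j)\to\bn$.

\begin{lemma}\label{lemmasubdivision}
For every $k$-simplicial space $Z$, the induced map
\[
	|Z|\simeq\colim_{J^{op}}Z_\bn\to\colim_{J^{op}}Z_{\lambda(\bn,j)}
\]
is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits in $Z$, so we may assume that $Z$ is representable. The left side is then contractible. For fixed $\bn$, the simplicial set $j\mapsto Z_{\lambda(\bn,j)}$ is a product of edgewise subdivisions of simplices, so it is contractible \cite[Section 1]{bhm}. As $\Delta_{\mathrm{inj}}^k$ is weakly contractible, the right side is contractible as well.
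\end{proof}

\begin{proposition}\label{propositionleaf}
If $\cP$ is reduced and excisive, then for all $\bd$, $b$ and $e$, composition with $o_e$ gives an equivalence
\[
	\xi_\bd(b+e)\simeq\xi_\bd(b)\times_{\cP(b)}\cP(b+e).
\]
\end{proposition}

\begin{proof}
Write $X_\bn$ for $X_\bn(b)$, and put
\[
	Y_\bn:=X_\bn(b+e),\qquad Y'_\bn:=X_\bn\times_{\cP(b)}\cP(b+e).
\]
Colimits of spaces are stable under pullback. So, by Lemma \ref{lemmatreemodel}, we must show that $|Y|\to|Y'|$ is an equivalence.

Let $x\in X_\bn$ be a tree with decorations $p_v$ and composite $p$. The extra leaf can be attached to any vertex, so the fibre of $Y_\bn$ over $x$ is $\coprod_v\Ext_e(p_v)$. The fibre of $Y'_\bn$ over $x$ is $\Ext_e(p)$. We interpolate between them using
\[
	G_{\bn,j}:=X_\bn\times_{X_{\lambda(\bn,j)}}Y_{\lambda(\bn,j)}.
\]
There are maps of diagrams on $J^{op}$
\[
	Y_\bn\xrightarrow{\ \alpha\ }G_{\bn,j}\xrightarrow{\ \beta\ }Y_{\lambda(\bn,j)}\xrightarrow{\ \gamma\ }Y'_{\lambda(\bn,j)}.
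\]
By Lemma \ref{lemmasubdivision}, $\beta\alpha$ induces an equivalence on colimits.

We claim that $\gamma\beta$ does too. It factors as
\[
	G_{\bn,j}\to X_\bn\times_{X_{\lambda(\bn,j)}}Y'_{\lambda(\bn,j)}\simeq Y'_\bn\to Y'_{\lambda(\bn,j)}.
\]
Lemma \ref{lemmasubdivision} applies to the last map. It is therefore enough to show that $|G_{\bn,\bullet}|\to Y'_\bn$ is an equivalence for each $\bn$, which we check on the fibres over $x$.

The map $X_\bn\to X_{\lambda(\bn,j)}$ inserts $j$ identity vertices on each inner edge. So the fibre of $G_{\bn,j}$ over $x$ is
\[
	\coprod_v\Ext_e(p_v)\ \sqcup\ \coprod_\epsilon\{1,\ldots,j\}\times\Ext_e(\id_{a(\epsilon)}),
\]
where $\epsilon$ runs through the inner edges of $x$ and $a(\epsilon)$ is the colour of $\epsilon$. Under the simplicial operators, the $j+2$ positions of the extra leaf along a subdivided edge behave as the $j$-simplices of $\Delta^1$. When a face moves the leaf to an end $v$ of the edge, it acts by the map $\Ext_e(\id_{a(\epsilon)})\to\Ext_e(p_v)$ given by composition with $p_v$. Thus the realisation in $j$ is obtained from $\coprod_v\Ext_e(p_v)$ by attaching a cylinder $\Delta^1\times\Ext_e(\id_{a(\epsilon)})$ for each inner edge. Applying \eqref{equationexcision} to one edge at a time, we see that its map to $\Ext_e(p)$ is an equivalence. This proves the claim.

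By the two-out-of-six property, $\gamma\beta\alpha$ induces an equivalence on colimits. It is also the composite $Y_\bn\to Y'_\bn\to Y'_{\lambda(\bn,j)}$, so Lemma \ref{lemmasubdivision} shows that $|Y|\to|Y'|$ is an equivalence.
\end{proof}

\subsection{The comparison map}

Let $\cP$ be reduced, and put $\cT:=\cP\otimes\mathcal{SC}_0$. We describe $\cT$-algebras as the pairs which are locally constant, in the spirit of \cite{bataninwhite}.

\begin{definition}
A pair $(\cO,A)$ is \emph{locally constant} if, for all composable operations $r,p$ of $\cP$, composition with the image of $p$ in $\cO$ is an equivalence $\cO_r\to\cO_{r\circ_ip}$.
\end{definition}

It suffices to check this when $p$ is nullary. Indeed, one can then compose further with nullary operations at all inputs and apply the two-out-of-three property.

\begin{lemma}\label{lemmalocallyconstant}
There is a fully faithful functor $\iota:\Alg_\cT(\Spc)\to\Pair$ whose essential image consists of the locally constant pairs. The functors $\Tot_d\,\iota$ and $\ev_c\,\iota$ are the evaluations at the colours $(d,\ff)$ and $(c,\hh)$, and $\iota$ sends the constant algebra $\NN$ to $(\cP\times\NN,\NN)$.
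\end{lemma}

\begin{proof}
The unit of $\Alg_\cP(\Spc)$ is initial, so modules in it are uniquely pointed. Hence
\begin{equation}\label{equationmodules}
	\Alg_\cT(\Spc)\simeq\LMod(\Alg_\cP(\Spc))\simeq\Alg_\cP(\LMod(\Spc)),
\end{equation}
where $\LMod$ denotes the $\infty$-category of monoids together with a left module. By delooping the monoid, we identify $\LMod(\Spc)$ with the $\infty$-category of diagrams $*\to\mathcal{B}\leftarrow\mathcal{E}$ of $\infty$-categories in which the first functor is essentially surjective and the second is a left fibration. This identification preserves products.

By straightening \cite[Section 2.4.2]{lurie}, a $\cP$-algebra in such diagrams is a diagram
\[
	\cP^\otimes\xrightarrow{\ s\ }\cO^\otimes\longleftarrow\mathcal{E}^\otimes
\]
of $\cP$-monoidal $\infty$-categories and $\cP$-monoidal functors, which is fibrewise of the above form. The condition on the right says that $\mathcal{E}^\otimes\to\cO^\otimes$ is a left fibration of $\infty$-operads, that is, an $\cO$-algebra in spaces. The condition on the left says that $s$ is an essentially surjective section of $\cO^\otimes\to\cP^\otimes$ which sends all morphisms to cocartesian ones. By the mapping space criterion for cocartesian morphisms, this last property is local constancy. Every cocartesian morphism is then equivalent to one in the image of $s$, so all morphisms between locally constant pairs are $\cP$-monoidal. This gives $\iota$. The statements about $\ev_c$ and $\NN$ follow from the construction, and the monoid at the colour $(d,\ff)$ is $\cO_{\id_d}$.

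It remains to compute $\Tot_d$. For $b=(c_1,\ldots,c_m;d)$, the space
\[
	\Gamma(b,(;d))=\cP(d;d)\times\prod_i\cP(;c_i)
\]
is contractible, and so is $\cP(;d)$. Hence $o_d$ is terminal in $\Delta\cP_d$. For a locally constant pair, the functor $p\mapsto\cO_p$ inverts the morphisms $p\to o_d$. It is therefore constant, on a weakly contractible $\infty$-category, and the projection $\Tot_d(\cO,A)\to\cO_{\id_d}$ is an equivalence.
\end{proof}

By the Yoneda lemma and the formula for free algebras, $\cT$ is the $\infty$-operad of those natural operations on the evaluation functors $\Alg_\cT(\Spc)\to\Spc$ which induce the sum on the constant algebra $\NN$. So precomposition with $\iota$ defines a morphism of $\infty$-operads
\[
	\kappa:\dSC(\cP)\to\cP\otimes\mathcal{SC}_0
\]
for every reduced $\cP$. It preserves the colours and restricts to the identity of $\cP$ on the $\hh$-parts.

\subsection{Proof of the main theorem}

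\begin{theorem}\label{theoremmain}
For every reduced excisive coloured operad $\cP$, the morphism $\kappa:\dSC(\cP)\to\cP\otimes\mathcal{SC}_0$ is an equivalence.
\end{theorem}

\begin{proof}
By \eqref{equationfreeoperad}, the operad in the pair \eqref{equationcorepresenting} is, as a bimodule over $\cP$, a coproduct of homotopy orbits of bimodules of the form $\xi_{\bd'}$. Homotopy fibres over $\cP$ commute with these colimits. So Proposition \ref{propositionleaf} shows that the pair is locally constant, and by Lemma \ref{lemmalocallyconstant} it has the form $\iota(z)$.

Let $H$ be the product of functors $\Tot_{d_i}$ and $\ev_{c_j}$ which this pair corepresents. Since $\iota$ is fully faithful, $z$ corepresents $H\iota$. For any $H':\Pair\to\Spc$, the restriction map
\[
	\Map(H,H')\to\Map(H\iota,H'\iota)
\]
is therefore an equivalence, both sides being $H'(\iota(z))$. It does not change the value on $(\cP\times\NN,\NN)$, so it identifies the multilinear parts. Thus $\kappa$ is an equivalence on all spaces of operations, and it is essentially surjective.
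\end{proof}

\begin{corollary}\label{corollarycorners}
For all $n,l\geq0$, we have $\dSC(E_{n,l})\simeq E_{n,l+1}$. In particular, $\dSC(E_n)\simeq\mathcal{SC}_n$. For every $E_{n,l}$-algebra $A$ in a presentably symmetric monoidal $\infty$-category, $\dHoch(A)$ is the universal $E_{n+1,l}$-algebra acting on $A$ through $E_{n,l+1}$.
\end{corollary}

\begin{proof}
The additivity theorem \cite[Theorem 3.1]{carmonasvraka} states that the product of cubes induces an equivalence $E_{n,l}\otimes E_{n',l'}\simeq E_{n+n',l+l'}$. Since $\mathcal{SC}_0\simeq E_{0,1}$, the first claim follows from Example \ref{examplecubes} and Theorem \ref{theoremmain}. The $\ff$-part of $E_{n,l+1}$ consists of the cubes away from the last boundary face, so it is $E_{n+1,l}$. Now apply Theorem \ref{theoremderived}.
\end{proof}

\section{A converse for one-coloured operads}\label{sectionconverse}

In this section $\cP$ has one colour. We write $\xi_k(m)$ for the value of $\xi_\bd$ in arity $m$ when $\bd$ has length $k$. In Lemmas \ref{lemmasplitting} and \ref{lemmahomologypushout}, we assume that there is some colour-preserving equivalence between $\dSC(\cP)$ and $\cT=\cP\otimes\mathcal{SC}_0$.

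\subsection{Splitting of the mixed operations}

\begin{lemma}\label{lemmasplitting}
The operad $\cP$ is reduced. Moreover, the map $\xi_k(m)\to\xi_k(0)\times\cP(m)$, given by composition with the nullary operation $o$ and by the augmentation, is an equivalence.
\end{lemma}

\begin{proof}
The operad $\mathcal{SC}_0$ is unital, meaning that its spaces of nullary operations are contractible. Hence so is $\cT$ \cite[Section 2.3.1]{lurie}, and so is $\cP\simeq\dSC(\cP)_\hh$.

Algebras over a unital $\infty$-operad in a cocartesian monoidal $\infty$-category are just functors on its underlying $\infty$-category \cite[Proposition 2.4.3.9]{lurie}. Writing $u$ for underlying $\infty$-categories, we get $\mathrm{Fun}(u\cT,\Spc)\simeq\mathrm{Fun}(u\cP\times\Delta^1,\Spc)$. So $u\cP\times\Delta^1\to u\cT$ is fully faithful, and $\cT(\ff;\ff)\simeq\cP(1)$. On the other hand, $\xi_1\to\cP$ is a weak equivalence since there is only one colour, so $\dSC(\cP)(\ff;\ff)$ is contractible by Proposition \ref{propositionformulas}. Thus $\cP$ is reduced.

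By \eqref{equationmodules}, the free $\cT$-algebra on a pair of spaces $(X,Y)$ is $(B_X,B_X\times A_Y)$, where $B_X$ is the free $\cP\otimes E_1$-algebra on $X$ and $A_Y$ is the free $\cP$-algebra on $Y$. Both $B_\emptyset$ and $A_\emptyset$ are contractible. So the $\hh$-component for $(X,Y)$ is the product of those for $(X,\emptyset)$ and $(\emptyset,Y)$, through the maps which send the omitted generators to the nullary operations. Taking multilinear parts, we find that composition with nullary operations gives
\[
	\cT(\ff^k,\hh^m;\hh)\simeq\cT(\ff^k;\hh)\times\cT(\hh^m;\hh).
\]
The same then holds in $\dSC(\cP)$, where composition with the nullary $\ff$-operation at all $\ff$-inputs is the augmentation.
\end{proof}

\subsection{A Fadell-Neuwirth property}

Put $K:=\cP(2)$, and denote by $x$ the last input in $\cP(r+1)$. Consider the square
\begin{equation}\label{equationfadell}
	\vcenter{\xymatrix{
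		\coprod_{i=1}^r\cP(r)\times K\ar[r]\ar[d]&\cP(r+1)\ar[d]\\
		\coprod_{i=1}^r\cP(r)\times\cP(1)\ar[r]&\cP(r).
	}}
\end{equation}
On the $i$-th summand, the top map sends $(p,w)$ to $p\circ_iw(i,x)$ and the bottom map is $\circ_i$. The vertical maps compose with $o$ at $x$.

\begin{lemma}\label{lemmahomologypushout}
Let $\widetilde{\cP}(r)$ be the homotopy pushout of the top and left maps in \eqref{equationfadell}. Then $\widetilde{\cP}(r)\to\cP(r)$ is an integral homology equivalence for all $r\geq0$.
\end{lemma}

\begin{proof}
We use the model $X$ of $\xi_2$ from Lemma \ref{lemmatreemodel}. Let $X^i\subset X$ consist of the trees whose $i$-th chain starts at the root vertex. Then $X=X^1\cup X^2$. Put $W:=|X^1\cap X^2|$.

For the Day convolution of symmetric sequences, $U(S):=\cP(S\sqcup\{y\})$ is a monoid under composition at $y$, and $\cP$ is a left $U$-module. We write $\otimes_U$ for the two-sided bar construction. In $X^1$, regard the second chain as an additional leaf. Realising in the first direction then amounts to forming $U\otimes_U\cP\simeq\cP$, which contracts the first chain. Realising in the second direction gives $U\otimes_U\cP$ again. So $|X^1|\to\cP$ is an equivalence, and so is $|X^2|\to\cP$. By Lemma \ref{lemmasplitting} and the Mayer-Vietoris sequence,
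\begin{equation}\label{equationw}
	W(m)\to W(0)\times\cP(m)
\end{equation}
is a homology equivalence.

The sequence $U'(S):=\cP(S\sqcup\{x,y\})$ has two commuting right $U$-actions. Let $L:=U'\otimes_U\cP$, using the action at $x$. Then $W=L\otimes_U\cP$, using the action at $y$. Since $U(0)$ and $\cP(0)$ are contractible, $W(0)\simeq L(0)\simeq K$. Placing $o$ above $x$ gives a map $U'\to L$. Let
\[
	\alpha,\beta:K\times U\to U'\to L
\]
be induced by $(w,u)\mapsto w(x,u)$ and $(w,u)\mapsto u\circ_yw(y,x)$ respectively. The map $\alpha$ is right $U$-linear.

The composite of $\alpha\otimes_U\cP:K\times\cP\to W$ with \eqref{equationw} is an equivalence, because $\cP$ is reduced. So $\alpha\otimes_U\cP$ is a homology equivalence. It follows that $\alpha$ is one. Indeed, otherwise consider the lowest arity in which the cone of $\alpha$ on chains is not acyclic. In this arity, $-\otimes_U\cP$ does not change the homology of the cone, as $U(0)$ and $\cP(0)$ are contractible, and we get a contradiction.

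Composing with $o$ at all leaves, and composing the whole tree, give a map $L(r)\to L(0)\times U(r)$. Its composites with $\alpha$ and with $\beta$ are both equivalences. So this map is a homology equivalence, and then so is $\beta$.

We now argue by induction on $r$. For $r=0$ the map is $\cP(1)\to\cP(0)$. Suppose that the lemma holds in arities at most $r$. Note that $\widetilde{\cP}$ is the homotopy pushout of the left $U$-modules
\[
	U\longleftarrow U\otimes U(1)\longrightarrow U\otimes\cP(1),
\]
where $U(1)=K$ and $\cP(1)$ are placed in arity one, and that $\widetilde{\cP}\to\cP$ is $U$-linear. Put $\widetilde{L}:=U'\otimes_U\widetilde{\cP}$. By the induction hypothesis, $\widetilde{L}(r)\to L(r)$ is a homology equivalence. The map $\beta$ factors through $U'(r)\to\widetilde{L}(r)$, and the resulting map $\widetilde{\beta}:K\times U(r)\to\widetilde{L}(r)$ is thus a homology equivalence.

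Regard $y$ as the input $r+1$. Then $\widetilde{\cP}(r+1)$ is obtained from $\cP(r+2)=U'(r)$ by attaching $r+1$ mapping cylinders. Attaching the first $r$ of them gives $\widetilde{L}(r)$, and the last one is attached along $\widetilde{\beta}$. So the inclusion of its free end $\cP(r+1)\times\cP(1)$ in $\widetilde{\cP}(r+1)$ is a homology equivalence. The composite of this inclusion with the map to $\cP(r+1)$ is an equivalence, which completes the induction.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{theoremconverse}
Let $\cP$ be a one-coloured operad in spaces with a colour-preserving equivalence $\dSC(\cP)\simeq\cP\otimes\mathcal{SC}_0$. Then $\cP$ is reduced, and the following hold.
\begin{enumerate}
	\item For every field $\Bbbk$, there is $0\leq n\leq\infty$ such that $H_*(\cP;\Bbbk)\cong H_*(E_n;\Bbbk)$ as operads.
	\item If all the spaces $\cP(m)$ are simply connected, then $\cP$ is excisive.
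\end{enumerate}
\end{theorem}

\begin{proof}
The operad is reduced by Lemma \ref{lemmasplitting}. If $K$ is empty, then so is $\cP(m)$ for all $m\geq2$, and $\cP\simeq E_0$. From now on, fix a point $\mu\in K$. The map $\cP(r+1)\to\cP(r)$ has the homotopy section $p\mapsto\mu(p,x)$.

(1) Write $H$ for homology over $\Bbbk$, and $V$ for the reduced homology of $K$. By Lemma \ref{lemmahomologypushout}, the top map of \eqref{equationfadell} gives an exact sequence
\begin{equation}\label{equationexact}
	0\to\bigoplus_{i=1}^rH\cP(r)\otimes V\to H\cP(r+1)\to H\cP(r)\to0.
\end{equation}
In particular, the operad $H\cP$ is generated by $o$ and $HK$.

Let $\tau$ be the transposition acting on $K$, and let $\rho_{ij}:\cP(3)\to K$ keep only the inputs $i$ and $j$. We define three maps $g_0,g_1,g_2:K\times K\to\cP(3)$, and record their composites with $(\rho_{12},\rho_{13},\rho_{23})$ up to homotopy:
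\begin{align*}
	g_0(u,w)&=w(u(1,2),3)&&\longmapsto\quad(u,w,w),\\
	g_1(u,w)&=u(w(1,3),2)&&\longmapsto\quad(u,w,\tau u),\\
	g_2(u,w)&=u(1,w(2,3))&&\longmapsto\quad(u,u,w).
\end{align*}
By \eqref{equationexact}, a class $\theta\in H\cP(3)$ killed by $\rho_{12}$ has the form $g_1(z_1)+g_2(z_2)$ with $z_i\in HK\otimes V$. A map which factors through the first projection of $K\times K$ kills $HK\otimes V$. So the table gives
\[
	z_1=(\rho_{12},\rho_{13})_*\theta,\qquad z_2=(\rho_{12},\rho_{23})_*\theta.
\]
For $\theta=g_2(\mu\otimes\mu)-g_0(\mu\otimes\mu)$ we find $z_1=z_2=0$. Hence $\mu$ is associative in $H\cP$. For $\theta=g_0(z)$ we find
\begin{equation}\label{equationderivation}
	g_0(z)=g_1(z)+g_2(z)\qquad\text{for all }z\in HK\otimes V.
\end{equation}
Take $z=u\otimes w$ with $u,w\in V$ homogeneous, and apply $(\rho_{13},\rho_{23})_*$. The left side vanishes, since the map factors through the second projection. We obtain
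\[
	0=(-1)^{|u||w|}\,w\otimes\tau u+u\otimes w.
\]
So any two non-zero homogeneous elements of $V$ are proportional, and $\dim V\leq1$.

If $V=0$, then \eqref{equationexact} shows that $H\cP$ is the commutative operad, and $n=\infty$. Otherwise, let $\ell$ span $V$ and put $n:=|\ell|+1$. Then $\tau\ell=(-1)^n\ell$, and $\dim H\cP(r)=r!$ by \eqref{equationexact}.

If $n=1$, then $K$ has two components. The same computation over $\mathbb{Q}$ gives $\tau\ell=-\ell$, so $\tau$ exchanges them. Thus $\mu$ and $\tau\mu$ span $HK$, and $H\cP$ is a quotient of the unital associative operad $HE_1$.

If $n\geq2$, then $K$ is connected, so $\mu$ is commutative in $H\cP$. Composing $\ell$ with $o$ gives zero for degree reasons. Equation \eqref{equationderivation} for $z=\mu\otimes\ell$ and $z=\ell\otimes\ell$ gives the Leibniz and Jacobi identities. These relations present the unital $n$-Poisson operad, which is $HE_n$ by Cohen's theorem \cite{cohen}. So $H\cP$ is a quotient of $HE_n$.

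In both cases $\dim HE_n(r)=r!$, so the quotient map is an isomorphism.

(2) The space $\Ext(p)$ is the homotopy fibre of a map between simply connected spaces which has a section, so it is simply connected. By Lemma \ref{lemmahomologypushout} and the Serre spectral sequence, the homotopy fibres of $\widetilde{\cP}(r)\to\cP(r)$ are acyclic. The fibre over $p$ is $\Ext(p)$ with a cone attached along each of the $r$ maps $p\circ_i-:K\simeq\Ext(\id)\to\Ext(p)$. So these maps induce an isomorphism
\[
	\bigoplus_{i=1}^r\widetilde{H}_*(K;\mathbb{Z})\cong\widetilde{H}_*(\Ext(p);\mathbb{Z}).
\]
On reduced homology, the left map of \eqref{equationexcision} is then the inclusion of the $i$-th summand. The reduced homology of the homotopy pushout therefore has one summand for each input of $q$ and one for each input of $p$ other than $i$. These map identically to the summands for the inputs of $p\circ_iq$. The map from the homotopy pushout to $\Ext(p\circ_iq)$ is thus a homology equivalence between simply connected spaces, hence an equivalence.
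\end{proof}

\begin{corollary}
Let $\cP$ be a one-coloured operad.
\begin{enumerate}
	\item If the spaces of $\cP$ are simply connected, then there is a colour-preserving equivalence $\dSC(\cP)\simeq\cP\otimes\mathcal{SC}_0$ if and only if $\cP$ is reduced and excisive.
	\item If $\cP$ is an operad in sets, then there is such an equivalence if and only if $\cP$ is the operad for pointed objects, for monoids or for commutative monoids.
	\item If $\cP$ is reduced and coherent, then its homology operad over any field is that of $E_n$ for some $0\leq n\leq\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (3) follow by combining Theorems \ref{theoremmain} and \ref{theoremconverse}. The three operads in (2) are equivalent to $E_0$, $E_1$ and $E_\infty$, which are reduced and excisive. Conversely, the homology of an operad in sets lies in degree zero, so $n\in\{0,1,\infty\}$ in Theorem \ref{theoremconverse}. For $n=0$ and $n=\infty$, the cardinalities of the sets $\cP(r)$ determine $\cP$. For $n=1$, the isomorphism constructed above is the linearisation of a morphism from the operad for monoids to $\cP$, which is therefore bijective.
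\end{proof}

\begin{thebibliography}{99}

\bibitem{baezdolan} J. Baez and J. Dolan, \emph{Higher-dimensional algebra III: $n$-categories and the algebra of opetopes}, Adv. Math. 135 (1998).

\bibitem{bataninberger} M. Batanin and C. Berger, \emph{The lattice path operad and Hochschild cochains}, Contemp. Math. 504 (2009).

\bibitem{bataninshoikhet} M. Batanin and B. Shoikhet, \emph{Twisted tensor product of dg categories and Kontsevich's Swiss Cheese conjecture}, arXiv:2412.03239.

\bibitem{bataninwhite} M. Batanin and D. White, \emph{Homotopy theory of algebras of substitudes and their localisation}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{bergermoerdijk} C. Berger and I. Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. 431 (2007).

\bibitem{bhm} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

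\bibitem{burkin} S. Burkin, \emph{Twisted arrow categories, operads and Segal conditions}, arXiv:2105.11613.

\bibitem{carmonasvraka} V. Carmona and A. \v{S}vraka, \emph{Additivity of constructible factorization algebras over manifolds with corners}, arXiv:2510.26504.

\bibitem{chuhaugseng} H. Chu and R. Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. 361 (2020).

\bibitem{chh} H. Chu, R. Haugseng and G. Heuts, \emph{Two models for the homotopy theory of $\infty$-operads}, J. Topol. 11 (2018).

\bibitem{cisinskimoerdijk} D.-C. Cisinski and I. Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).

\bibitem{cohen} F. R. Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{deleger} F. De Leger, \emph{A combinatorial approach to Kontsevich's Swiss cheese conjecture}, arXiv:2512.20167.

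\bibitem{dtt} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{Proof of Swiss cheese version of Deligne's conjecture}, Int. Math. Res. Not. (2011).

\bibitem{farr} S. Farr, \emph{The center is the formal internal automorphism group}, arXiv:2610.31411.

\bibitem{hinich} V. Hinich, \emph{Dwyer-Kan localization revisited}, Homology Homotopy Appl. 18 (2016).

\bibitem{hoang} T. Hoang, \emph{Quillen cohomology of enriched operads}, arXiv:2005.01198.

\bibitem{hkv} P. Hu, I. Kriz and A. Voronov, \emph{On Kontsevich's Hochschild cohomology conjecture}, Compos. Math. 142 (2006).

\bibitem{kontsevich} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem{lurie} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{mannrobalo} E. Mann and M. Robalo, \emph{Brane actions, categorification of Gromov-Witten theory and quantum $K$-theory}, arXiv:1505.02964.

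\bibitem{pavlovscholbach} D. Pavlov and J. Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).

\bibitem{thomas} J. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, Geom. Topol. 20 (2016); arXiv:1011.1635.

\bibitem{toen} B. To\"en, \emph{Operations on derived moduli spaces of branes}, arXiv:1307.0405.

\bibitem{voronov} A. Voronov, \emph{The Swiss-cheese operad}, Contemp. Math. 239 (1999).

\end{thebibliography}

\end{document}
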